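\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\UU{\mathbb{U}}
\def\ii{\mathbf{i}}
\def\cN{\mathcal{N}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{problem}[definition]{Problem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Branched covers with almost Euclidean ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hurwitz existence problem for branch data that are close to one of the Euclidean signatures $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. We assume that the ramification indices that differ from the signature account for at most a fixed proportion of the degree. The genus, the indices and the number of branch points may all be unbounded. Apart from finitely many families in genus $0$, which are discussed separately, we prove that such a datum is realizable if and only if it avoids an explicit list of ten obstructions.

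To do so, we view covers as integral points in a moduli space of flat surfaces, and we prove a local--global principle for their areas. Then, we use surgeries to make the result uniform.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

A {\em branch datum} (or simply a {\em datum}) of degree $d$ is a list $\mu=(\mu_1,\ldots,\mu_r)$ of partitions of $d$ such that the number $g$ given by the Riemann--Hurwitz formula
\begin{equation*}
2g-2\,=\,-2d+\sum_{j=1}^r \big(d-{\rm length}(\mu_j)\big)
\end{equation*}
is a non-negative integer. We call $g$ the {\em genus} of $\mu$. The datum is {\em realizable} if there exist a compact connected Riemann surface $S$ and a holomorphic map $f\colon S\to\PP^1$ of degree $d$, unramified outside $r$ points $p_1,\ldots,p_r$, whose ramification indices over $p_j$ are the parts of $\mu_j$. This property does not depend on the position of the points $p_j$.

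The {\em Hurwitz existence problem} asks which data are realizable~\cite{Hur}. Over a base of positive genus, the Riemann--Hurwitz formula is the only constraint~\cite{EKS}. Over the sphere there are many other obstructions, and no general answer is known (see~\cite{Pet} for a survey).

\subsection{Euclidean signatures}

A {\em Euclidean signature} is a list $m=(m_1,\ldots,m_r)$ of positive integers with $\sum_j(1-1/m_j)=2$. After reordering, it consists of one of
$$(2,2,2,2),\qquad (3,3,3),\qquad (2,4,4),\qquad (2,3,6),$$
followed by any number of entries equal to $1$. We write $k$ for the largest entry.

A part of $\mu_j$ is {\em defective} if it differs from $m_j$. The defective parts of $\mu_j$ form a partition $\nu_j$. We call $\nu=(\nu_1,\ldots,\nu_r)$ the {\em defect} of $\mu$, and we write $|\nu|$ for the sum of all defective parts. A datum is determined by its defect and its degree, so we write $\mu=\mu(\nu,d)$. The degree satisfies $d\equiv|\nu_j| \pmod{m_j}$ for all $j$. The {\em angle} of a part $e$ of $\mu_j$ is $e/m_j$. If $a_1,\ldots,a_N$ are the angles of the defective parts, then
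\begin{equation}\label{eq:GB}
2g-2=\sum_{i=1}^N(a_i-1).
\end{equation}
In particular, the genus depends only on $\nu$.

\begin{problem}\label{pb}
Which data are realizable when $|\nu|$ is small compared to $d$?
\end{problem}

For hyperbolic signatures, covers of large degree can be produced by character estimates~\cite{LS}. The Euclidean case is different, as it contains infinite families of non-realizable data. Pascali and Petronio solved Problem~\ref{pb} when all parts of $\mu_j$ divide $m_j$~\cite{PP}. If $m=(2,3,6)$ and only $\nu_3$ is non-empty, then a cover is a trivalent map with prescribed non-hexagonal faces, and the problem is a variant of Eberhard's problem on the number of hexagons. For a fixed defect, this case has been studied in detail by explicit constructions~\cite{GM,Fis,JJ,Jen}. Here, we treat all four signatures and arbitrary defects.

\subsection{Exceptional data}

We say that a partition is {\em divisible by $c$} (or {\em even}, if $c=2$) if all its parts are.

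\begin{definition}\label{def:exc}
A datum is {\em exceptional} if it appears in the following table. In (E6) and (E7), the roles of $\mu_2$ and $\mu_3$ may be exchanged.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|p{0.62\textwidth}|}
\hline
 & $g$ & Signature & Conditions\\
\hline\hline
(E1) & 2 & $(2,2,2,2)$ & There are two defective parts, $3$ and $5$, over points with $m_j=2$.\\
\hline
(E2) & 1 & any & There are two defective parts, $k-1$ and $k+1$, over points with $m_j=k$.\\
\hline
(E3) & 1 & $(2,3,6)$ & There are two defective parts, $3$ and $9$, both in $\mu_3$; and $12\nmid d$.\\
\hline
(E4) & 0 & $(2,2,2,2)$ & Three of $\mu_1,\ldots,\mu_4$ are even; and $4\nmid d$.\\
\hline
(E5) & 0 & $(2,4,4)$ & $\mu_1,\mu_2,\mu_3$ are even; and $4\nmid d$.\\
\hline
(E6) & 0 & $(2,4,4)$ & $\mu_1,\mu_2$ are even, $\mu_3$ is divisible by $4$; and $8\nmid d$.\\
\hline
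(E7) & 0 & $(2,4,4)$ & $\mu_1,\mu_2$ are even, $\mu_3$ consists of two odd parts $e,e'$ and multiples of $4$; and $d\not\equiv 2e\pmod 8$ if $e\equiv e'\pmod 4$, while $8\nmid d$ otherwise.\\
\hline
(E8) & 0 & $(2,3,6)$ & $\mu_1,\mu_3$ are even, and exactly one part of $\mu_2$ is prime to $3$.\\
\hline
(E9) & 0 & $(2,3,6)$ & $\mu_2,\mu_3$ are divisible by $3$, and exactly one part of $\mu_1$ is odd.\\
\hline
(E10) & 0 & $(2,3,6)$ & $\mu_1$ is even, $\mu_2$ and $\mu_3$ together have at most two parts prime to $3$; and $4\nmid d$.\\
\hline
\end{tabular}
\end{center}
\end{definition}

We write $n$ for the number of defective parts with non-integral angle. In genus $0$, formula~\eqref{eq:GB} forces $n\geq3$. A defect of genus $0$ is {\em rigid} if $n=3$. It is {\em thin} if $n=4$ and no two of the four non-integral angles have an integral sum. By~\eqref{eq:GB}, there are only finitely many rigid or thin defects, if we disregard unramified points $p_j$.

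\begin{theorem}\label{th:main}
There exists an absolute constant $C$ with the following property. Let $\mu(\nu,d)$ be a datum with $d\geq C(|\nu|+1)$. We assume that $\nu$ is not rigid. If $\nu$ is thin, then we also assume that the largest divisor of $d$ prime to $6$ is at least $C$. Then $\mu(\nu,d)$ is realizable if and only if it is not exceptional.
\end{theorem}

The obstructions are of known kinds. The first three come from empty strata of $k$-differentials, as in~\cite{MS,IKRSS}. The others come from pulling back a Galois cover of the sphere by itself, as in~\cite{PP,Pak}. The new statement is that there are no other obstructions.

Neither restriction in Theorem~\ref{th:main} can be removed. For a rigid defect, realizability is equivalent to the existence of a lattice triangle with given shape and area (Remark~\ref{rem:rigid}). There is also a thin defect which is not realizable when $d$ is a power of $2$ (Remark~\ref{rem:thin}). For thin defects, we do not decide the remaining degrees $2^\alpha3^\beta d'$ with $d'<C$. We do not compute the constant $C$ either.

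Zieve conjectured that a datum of genus $0$ is realizable if the parts of each $\mu_j$ have no common divisor and $\sum_j(1-1/{\rm lcm}(\mu_j))\neq2$ (see~\cite{Pet}). Near Euclidean signatures, this holds in every genus.

\begin{corollary}\label{cor:zieve}
Let $\mu=\mu(\nu,d)$ be a datum with $d\geq C(|\nu|+1)$. If $\gcd(\mu_j)=1$ for all $j$, and $\sum_j(1-1/{\rm lcm}(\mu_j))\neq2$, then $\mu$ is realizable.
\end{corollary}

\subsection{Covers as integral points}

A cover with defect $\nu$ carries a flat metric with cone angles $2\pi a_i$, whose area is proportional to $d$. Thus covers are integral points in a moduli space of flat surfaces. This point of view goes back to Thurston for triangulations of the sphere~\cite{Thu}. It relates the number of covers of degree {\em at most} $d$ to the volumes of these spaces~\cite{EO,Eng,KN}. However, such averages do not show that a given degree occurs. The proof of Theorem~\ref{th:main} has three steps:
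\begin{enumerate}[leftmargin=18pt]
\item For a fixed defect, the degree is a quadratic form on a translate of a lattice. If the datum is not exceptional, then $d$ is represented over every ring $\ZZ_p$ (Proposition~\ref{pr:local}).
\item By a theorem of Heath-Brown, local solutions yield a global solution in any open cone. We apply this to the cone of actual flat surfaces (Proposition~\ref{pr:cone}).
\item Every defect is obtained from a finite list by surgeries of bounded cost. This gives the linear range $d\geq C(|\nu|+1)$ (Proposition~\ref{pr:surgery}).
\end{enumerate}

\section{From flat surfaces to branched covers}

In this section, we describe the obstructions and translate realizability into a problem on quadratic forms. Then we deduce Theorem~\ref{th:main} from three propositions, which are proved in the remaining sections.

\subsubsection*{Conventions}
We set $\ii=\sqrt{-1}$, $\omega=e^{2\pi\ii/3}$, $\eta=1+\ii$ and $\theta=1-\omega$. Let $\Lambda=\ZZ[\ii]$ if $k\in\{2,4\}$, and $\Lambda=\ZZ[\omega]$ if $k\in\{3,6\}$. The pairing
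$$[z,w]={\rm Im}(\bar z w)/{\rm area}(\CC/\Lambda)$$
is unimodular on $\Lambda$. Let $\UU_k$ be the group of $k$-th roots of unity, and let $\Gamma=\Lambda\rtimes\UU_k$. We identify $\PP^1$ with $\CC/\Gamma$ in such a way that the preimages of $p_j$ in $\CC$, called the {\em lifts} of $p_j$, have stabilizers of order $m_j$. For $k=4$ or $6$, the origin is a lift of $p_3$. There are $k/m_j$ lifts of $p_j$ modulo $\Lambda$. If $m_j>1$, then they lie in $\frac12\Lambda$ or $\frac13\Lambda$. If $m_j=1$, then we choose $p_j$ so that they lie in $\Lambda\otimes\QQ$.

A cover $S\to\CC/\Gamma$ is always endowed with the pulled-back flat metric. Its {\em marked points} $x_1,\ldots,x_N$ are the points given by the defective parts. The cone angle at $x_i$ is $2\pi a_i$, and the metric is smooth elsewhere. We set $\zeta_i=e^{2\pi\ii a_i}$, and we define the {\em order} of $x_i$ as the order of this root of unity.

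\subsection{Obstructions}

\begin{proposition}\label{pr:obstruction}
An exceptional datum is not realizable.
\end{proposition}

\begin{proof}
The pull-back of $dz^k$ is a $k$-differential on $S$ with divisor $\sum k(a_i-1)x_i$. In case (E2), it would have one simple zero and one simple pole on a curve of genus $1$, which is impossible. In case (E1), it would be a quadratic differential with divisor $3x+y$ in genus $2$. This is impossible as well, because such a divisor is a sum of two fibers of the hyperelliptic map. Case (E3) is Lemma~\ref{lem:E3} below.

Now let $g=0$. Let $\PP^1\to\PP^1/G$ be a Galois cover branched over three of the points $p_j$, with orders $n_j$. Its pull-back to $S$ is ramified exactly at the parts over these three points that are not divisible by the corresponding $n_j$. A cover of the sphere cannot have a single branch point, so there cannot be exactly one such part. If there are at most two, then the monodromy group $H\subset G$ is generated by one local monodromy. The map $f$ factors through $\PP^1/H$, so $[G:H]$ divides $d$. The orders $(2,2,2)$ exclude (E4) and (E5). The orders $(2,2,4)$ exclude (E6), the orders $(2,3,2)$ exclude (E8), and the orders $(2,3,3)$ exclude (E9) and (E10).

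In case (E7), the map $f$ factors through the double cover branched at $p_1$ and $p_2$. Hence $\mu_3$ splits into two partitions of $d/2$. If $e$ and $e'$ lie in the same one, then $d/2\equiv e+e'\equiv0\pmod4$. Otherwise $d/2\equiv e\equiv e'\pmod4$. Both possibilities contradict (E7).
\end{proof}

\begin{remark}\label{rem:rigid}
If $\nu$ is rigid, then $N=3$ by~\eqref{eq:GB}. A flat sphere with three cone points is the double of a triangle, and its holonomy is generated by the rotations of angle $2\pi a_i$ about the vertices. Therefore $\mu(\nu,d)$ is realizable if and only if there is a triangle in $\CC$ with angles $\pi a_i$ and area $\frac d2\,{\rm area}(\CC/\Gamma)$, whose vertices are lifts of the corresponding branch points. This leads to conditions such as $d=x^2+xy+y^2$, as in~\cite{PP}.
\end{remark}

\begin{remark}\label{rem:thin}
For the signature $(2,4,4)$, the defect $\nu=(\emptyset,\emptyset,(1,1,1,5))$ is thin, and it is never exceptional. A cover with this defect factors through the double cover branched at $p_1$ and $p_2$. If $8\mid d$, then the four odd parts lie in the same half of $\mu_3$, and we obtain a cover of degree $d/2$ with the same defect. As there is no such cover of degree $4$, the degree $d$ is never a power of $2$.
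\end{remark}

\subsection{Polygonal coordinates}

Let $S$ be a closed oriented flat surface of genus $g$, with cone angles $2\pi a_i$ at points $x_1,\ldots,x_N$. We assume that its linear holonomy
$$\chi\colon H_1(S\setminus\{x_1,\ldots,x_N\})\to\CC^*$$
has values in $\UU_k$. A {\em dissection} of $S$ consists of a smooth base point $x_0$, of $2g$ standard loops at $x_0$, and of arcs from $x_0$ to the points $x_i$, which together cut $S$ into a disk. We develop this disk in $\CC$, with its first corner at the origin. The corners form a closed polygon. Its sides are $g$ blocks $(u_h,v_h,-\xi_hu_h,-\xi_h'v_h)$, followed by $N$ blocks $(b_i,-\bar\zeta_ib_i)$. Here $\xi_h$ and $\xi'_h$ are the values of $\chi$ on a basis of the homology of the $h$-th handle. Thus the polygon is a point of the complex vector space
\begin{equation}\label{eq:V}
V=\Big\{(u_h,v_h,b_i)\in\CC^{2g+N}\ \Big|\ \sum_{h}\big((1-\xi_h)u_h+(1-\xi_h')v_h\big)+\sum_i(1-\bar\zeta_i)b_i=0\Big\}.
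\end{equation}
If $s_1,s_2,\ldots$ are the successive sides of a polygon $x\in V$, then we set
\begin{equation}\label{eq:q}
q(x)=\frac12\sum_{\alpha<\beta}[s_\alpha,s_\beta].
\end{equation}
We have $q(\lambda x)=|\lambda|^2q(x)$ for $\lambda\in\CC$, so the real quadratic form $q$ has even rank. Let $U\subset V$ be the set of polygons obtained from flat metrics with the same angles and the same $\chi$. The following lemma is classical~\cite{Vee,Thu}.

\begin{lemma}\label{lem:open}
The set $U$ is open and invariant under $\CC^*$. A flat surface with polygon $x$ has area $q(x)\,{\rm area}(\CC/\Lambda)$.
\end{lemma}

\begin{proof}
We choose a geodesic triangulation with vertices $x_0,\ldots,x_N$. A point of $V$ determines the isometries that pair the sides. Hence it determines an affine holonomy, and an equivariant position in $\CC$ for the lifts of all vertices. These positions depend linearly on the point of $V$. Near the initial polygon, the triangles remain positively oriented, so they glue to a flat surface. Its cone angles vary continuously and are fixed modulo $2\pi$, so they are constant. Invariance under $\CC^*$ is clear.

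The area is the integral of $\frac12{\rm Im}(\bar z\,dz)$ along the developed boundary of the disk. A direct isometry changes this form by an exact form. Thus the contribution of two paired sides depends only on their endpoints, and we may replace them by segments.
\end{proof}

\begin{lemma}\label{lem:handle}
If $g\geq1$, then there is a dissection with $\xi_1=1$. If $g\geq2$, then there is one with $\xi_1=\xi_1'=1$.
\end{lemma}

\begin{proof}
We take a subsurface of genus $g$ with one boundary component and no marked point. On its homology, $\chi$ is given by the intersection modulo $k$ with a multiple of a primitive class. Homeomorphisms act transitively on primitive classes. So we may choose the standard loops so that $\chi$ is trivial on all of them but one, and we may prescribe this one.
\end{proof}

If $\xi_1=1$, then $u_1$ does not occur in the equation of $V$. Let $W_\alpha$ be the sum of the sides in the $\alpha$-th block. Then
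\begin{equation}\label{eq:handle}
q=[u_1,v_1]-\frac12[v_1,\xi_1'v_1]+\frac12\sum_{\alpha<\beta}[W_\alpha,W_\beta]+(\text{terms internal to the other blocks}),
\end{equation}
and only the first term depends on $u_1$.

\subsection{Integral points}

A {\em model} of the defect $\nu$ is a flat surface as above, together with a dissection and, for each $i$, a lift $t_i$ of the branch point of the $i$-th part. We set
\begin{align*}
L&=\{x\in V\mid u_h,v_h,b_i\in\Lambda \text{ for all $h,i$}\},\\
T&=\{x\in V\mid u_h,v_h\in\Lambda \text{ and } b_i\in t_i+\Lambda\text{ for all $h,i$}\}.
\end{align*}
Then $L$ is a lattice in $V$, and $T$ is either empty or a translate of $L$. The coordinates $b_i$ with $\zeta_i=1$ occur neither in the equation of $V$ nor in $q$.

\begin{lemma}\label{lem:cover}
A flat surface with polygon $x\in T\cap U$ is a cover of $\CC/\Gamma$ with defect $\nu$ and degree $kq(x)$.
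\end{lemma}

\begin{proof}
The rotation by $\bar\zeta_i$ about $t_i$ lies in $\Gamma$, so $(1-\bar\zeta_i)b_i\in\Lambda$. Hence all corners that come from $x_0$ lie in $\Lambda$, and the side pairings lie in $\Gamma$. Therefore the developing map descends to a holomorphic map $S\to\CC/\Gamma$. It sends $x_i$ to the prescribed point $p_j$, with index $a_im_j$. Any other point over $p_j$ has index $m_j$, and there is no further ramification. The degree is the ratio of the areas.
\end{proof}

\begin{lemma}\label{lem:congruence}
If the degrees of all covers with defect $\nu$ are congruent to $d$ modulo $M$, then $kq(T)\subset d+M\ZZ$. In particular, if $\mu(\nu,d)$ is a datum, then $q-d/k$ has integral values on $T$.
\end{lemma}

\begin{proof}
The open cone $U$ contains arbitrarily large balls. By Lemma~\ref{lem:cover}, the quadratic polynomial $(kq-d)/M$ has integral values on a large box of $T$. By taking finite differences, it has integral values on all of $T$. For the last statement, we use that $\nu$ determines the degree modulo $k$.
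\end{proof}

\begin{lemma}\label{lem:nonempty}
Let $\zeta$ be a generator of the image of $\chi$. Then $T\neq\emptyset$ if and only if
\begin{equation}\label{eq:closing}
\sum_i(1-\bar\zeta_i)t_i\in(1-\zeta)\Lambda.
\end{equation}
If $\nu$ is the defect of a datum and $\chi$ maps onto $\UU_k$, then~\eqref{eq:closing} holds for all choices of lifts.
\end{lemma}

\begin{proof}
The groups $(1-\xi_h)\Lambda$, $(1-\xi'_h)\Lambda$ and $(1-\bar\zeta_i)\Lambda$ generate $(1-\zeta)\Lambda$. This gives the first statement. If $\zeta$ generates $\UU_k$, then the translation part defines a homomorphism $\Gamma\to\Lambda/(1-\zeta)\Lambda$. Let $\tau_j$ be the image of the rotation of angle $-2\pi/m_j$ about a lift of $p_j$. The standard presentation of $\Gamma$ gives $m_j\tau_j=0$ and $\sum\tau_j=0$. The class of the sum in~\eqref{eq:closing} is $\sum|\nu_j|\tau_j=d\sum\tau_j=0$.
\end{proof}

\begin{lemma}\label{lem:E3}
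For the signature $(2,3,6)$ and the defect $(\emptyset,\emptyset,(3,9))$, the degree of any cover is divisible by $12$.
\end{lemma}

\begin{proof}
We may assume that $d>12$. We take for $x_0$ an unmarked point over $p_3$, and we choose a dissection with $\xi_1=1$. Then the polygon of the cover lies in $L$. The image of $\chi$ is not $\{\pm1\}$, since otherwise there would be a quadratic differential on a torus with one simple zero and one simple pole. So $\xi_1'$ has order $3$ or $6$, and $1-\xi_1'$ is prime to $2$. The equation of $V$ reads $(1-\xi_1')v_1+2b_1+2b_2=0$. Hence $v_1$ and all $W_\alpha$ lie in $2\Lambda$. The terms internal to the two other blocks vanish, so~\eqref{eq:handle} shows that $d/6$ is even.
\end{proof}

\subsection{Proof of the main theorem}

If $T=t+L$ and $p$ is a prime, then we write $L_p=L\otimes\ZZ_p$ and $T_p=t+L_p$. We say that a quadratic form is {\em isotropic at $p$} if its quotient by the radical has a non-trivial zero over $\QQ_p$.

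\begin{proposition}\label{pr:local}
Let $\nu$ be the defect of a non-exceptional datum, and assume that $\nu$ is not rigid. Then $\nu$ has a model with $T\neq\emptyset$ such that:
\begin{enumerate}[leftmargin=18pt]
\item the form $q$ has rank at least $4$, and it is isotropic at all primes, except possibly at $2$ and $3$ if $\nu$ is thin;
\item if $\mu(\nu,d)$ is not exceptional, then $kq(x)=d$ has a solution in $T_p$ for all $p$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{pr:cone}
We fix a model as in Proposition~\ref{pr:local}, and an open set $\Omega\subset V$ containing a point where $kq=1$. There is a constant $d_0$ with the following property. Let $d\geq d_0$ be an integer that lies in $kq(T_p)$ for all $p$. If $\nu$ is thin, then assume that the prime-to-$6$ part of $d$ is at least $d_0$. Then there exists $x\in T\cap(\pm\sqrt d\,\Omega)$ with $kq(x)=d$.
\end{proposition}

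We say that a cover is {\em $R$-spacious} if its marked points have disjoint neighborhoods isometric to cones of radius $R$. A {\em free disk} in such a cover is an embedded Euclidean disk of radius $R$ that is disjoint from these cones.

\begin{proposition}\label{pr:surgery}
We fix a Euclidean signature with exactly one entry equal to $1$. There exist a finite set of defects $\cN$ and constants $R,C_1$ with the following property. For every defect $\nu\notin\cN$, there are a defect $\nu'\in\cN$, neither rigid nor thin, and an integer $0\leq\delta\leq C_1|\nu|$, such that:
\begin{enumerate}[leftmargin=18pt]
\item if $\mu(\nu,d)$ is not exceptional and $d-\delta>|\nu'|$, then $\mu(\nu',d-\delta)$ is a non-exceptional datum;
\item if $\mu(\nu',d-\delta)$ is realized by an $R$-spacious cover with $C_1|\nu|$ disjoint free disks, then $\mu(\nu,d)$ is realizable.
\end{enumerate}
\end{proposition}

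\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{pr:obstruction}, it remains to realize a non-exceptional datum.

First, we gather over a single point $p_0$ all defective parts over points with $m_j=1$ (we add such a point if there is none). This changes neither the genus, nor $|\nu|$, nor the conditions of Definition~\ref{def:exc}. A realization of the new datum gives a realization of the old one. Indeed, let $D$ be a small disk around $p_0$. On each component of $f^{-1}(D)$, we may compose $f$ with a homeomorphism of $D$ that fixes the boundary and moves $p_0$ to any prescribed point. The result is holomorphic for the pulled-back complex structure. So we may assume that $m$ has exactly one entry equal to $1$, which leaves four signatures.

Suppose that $\nu\in\cN$. We take a model given by Proposition~\ref{pr:local}, and a small neighborhood $\Omega\subset U$ of a point where $kq=1$. For $d$ as in the theorem, Proposition~\ref{pr:cone} and Lemma~\ref{lem:cover} provide a cover of degree $d$ with polygon in $\pm\sqrt d\,\Omega$. By the proof of Lemma~\ref{lem:open}, this cover is made of triangles which are close to fixed triangles after scaling by $1/\sqrt d$. For large $d$, it is therefore $R$-spacious and contains at least $cd$ disjoint free disks, for some $c>0$. As $\cN$ is finite, all constants are absolute.

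Suppose that $\nu\notin\cN$, and let $\nu'$ and $\delta$ be given by Proposition~\ref{pr:surgery}. If $C$ is large, then $d-\delta\geq d/2$ and $cd/2\geq C_1|\nu|$. We realize $\mu(\nu',d-\delta)$ by the previous paragraph, and we apply the second point of that proposition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zieve}]
Each point with $m_j>1$ carries a part with non-integral angle. This rules out all entries of the table. If $\nu$ is rigid, then the three angles satisfy $a_j\geq1/m_j$ and $\sum a_j=1$. So the defective parts are equal to $1$, and ${\rm lcm}(\mu_j)=m_j$ for all $j$, which is excluded. If $\nu$ is thin, then the fractional parts of its non-integral angles are one of
$$\tfrac14(1,1,1,1),\quad\tfrac16(1,1,1,3),\quad\tfrac16(1,1,2,2),\quad\tfrac16(1,3,4,4),\quad\tfrac16(2,2,3,5).$$
Only the last two allow such a part over both $p_1$ and $p_2$. Then $\mu_1$ has one odd part, and $\mu_2$ has one or two parts prime to $3$, which are congruent modulo $3$. So $d$ is prime to $6$, and Theorem~\ref{th:main} applies.
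\end{proof}

\section{Integral points of a quadric in an open cone}

In this section, we prove Proposition~\ref{pr:cone}. We use the following form of the circle method.

\begin{theorem}[{\cite[Theorems 3 and 4]{HB}}]\label{th:HB}
Let $Q$ be a non-degenerate integral quadratic form in $\rho\geq4$ variables, and let $w\geq0$ be a smooth function with compact support in $\RR^\rho\setminus\{0\}$. For positive integers $D$, we have
$$\sum_{x\in\ZZ^\rho,\ Q(x)=D}w\big(x/\sqrt D\big)=\sigma_\infty\Big(\prod_p\sigma_p\Big)D^{\rho/2-1}+O_{Q,w,\varepsilon}\big(D^{(\rho-1)/4+\varepsilon}\big).$$
Here $\sigma_p=\lim_{s\to\infty}p^{-s(\rho-1)}\#\{x\bmod p^s\mid Q(x)\equiv D\}$. The real density $\sigma_\infty$ does not depend on $D$, and it is positive if $w>0$ at some point where $Q=1$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{pr:cone}]
Let $V_0$ be the radical of $q$. We denote images in $V/V_0$ by a bar. Let $t\in T$. We have $6t_i\in\Lambda$ whenever $\zeta_i\neq1$, so the order $o$ of $\bar t$ modulo $\bar L$ divides $6$. We set $L'=\bar L+\ZZ\bar t$. The only units modulo $o$ are $\pm1$. Hence the set $X=\pm\bar t+\bar L$ consists of the vectors that generate $L'/\bar L$. Its closure $X_p$ in $L'_p$ is $L'_p\setminus\bar L_p$ if $p\mid o$, and $L'_p$ otherwise.

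We multiply $kq$ and $d$ by a fixed integer, to obtain an equation $Q(x)=D$ with $Q$ integral on $L'$. It has a solution in $X_p$ for all $p$. Let $\Omega'$ be a relatively compact open subset of $\Omega$ that meets $\{kq=1\}$. We choose a weight $w$ with $\sigma_\infty>0$ that counts only points of $\sqrt d\,\bar\Omega'$. We apply Theorem~\ref{th:HB} to the lattices $\bar L+e\ZZ\bar t$ for $e\mid o$, and we use inclusion--exclusion. The index of such a lattice in $L'$ cancels between the real and the $p$-adic densities. We obtain the same asymptotic formula for the solutions in $X$, where $\sigma_p$ now counts only residues of elements of $X_p$.

It remains to bound $\prod\sigma_p$ from below. Suppose that $p$ does not divide $6\,{\rm disc}(Q)$. As $\rho\geq4$ is even, the number of non-zero solutions modulo $p$ is at least $p^{\rho-1}(1-p^{-2})$ if $p\nmid D$, and at least $p^{\rho-1}(1-p^{-1})$ if $p\mid D$. By Hensel's lemma, these primes contribute $\gg_\varepsilon D^{-\varepsilon}$.

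For each of the finitely many other primes, Hensel's lemma bounds $\sigma_p$ from below in terms of $s$ alone, as soon as there is a solution in $X_p\setminus p^sL'_p$. If $p\mid o$, then we can take $s=1$. Suppose that $p\nmid o$ and that $Q$ is isotropic at $p$. We fix isotropic vectors $y,y'\in L'_p$ with $\beta=Q(y+y')\neq0$. If $D$ is divisible by a large enough fixed power of $p$, then $y+(D/\beta)y'$ is a solution with bounded divisibility. Otherwise, every solution has bounded divisibility.

If $\nu$ is not thin, then the main term is thus $\gg D^{\rho/2-1-\varepsilon}$. It dominates the error term, so $X\cap\sqrt d\,\bar\Omega'$ contains a solution for large $d$.

If $\nu$ is thin, then for each $p\in\{2,3\}$ not dividing $o$, we consider the largest power of $p$ that divides the given local solution. Let $P$ be the product of these powers. The equation $Q=D/P^2$ has solutions in all $X_p$, and these can be taken primitive at $2$ and $3$. Moreover, $D/P^2$ is at least the prime-to-$6$ part of $d$. So the previous argument applies to $D/P^2$. As $P$ is prime to $o$, multiplication by $P$ preserves $X$, and we get a solution in $X\cap\sqrt d\,\bar\Omega'$ again.

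Finally, we lift this solution to $\sqrt d\,\Omega'$. As $L\cap V_0$ is a lattice in $V_0$, we can move the lift into $\pm T$ by a bounded vector of $V_0$. For large $d$, the result lies in $\sqrt d\,\Omega$.
\end{proof}

\section{Local solutions}

In this section, we prove Proposition~\ref{pr:local}. We write $\Lambda_p=\Lambda\otimes\ZZ_p$ and
$$F=q-d/k.$$
By Lemma~\ref{lem:congruence}, the function $F$ maps $T_p$ to $\ZZ_p$. We have to show that it has a zero.

\subsection{Positive genus}

We need the classification of the non-empty strata of $k$-differentials, due to Masur--Smillie for $k=2$~\cite{MS} and to Gendron--Tahar in general~\cite{GT}.

\begin{theorem}[\cite{MS,GT}]\label{th:strata}
Let $g\geq1$ and $k\geq2$. Let $a_1,\ldots,a_N\neq1$ be positive elements of $\frac1k\ZZ$ satisfying~\eqref{eq:GB}. There is a flat surface of genus $g$ with cone angles $2\pi a_i$ whose linear holonomy has image $\UU_k$, unless the list of integers $k(a_i-1)$ is:
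\begin{itemize}[leftmargin=18pt]
\item empty or $(1,-1)$, with $g=1$;
\item $(4)$ or $(3,1)$, with $g=k=2$.
\end{itemize}
\end{theorem}

The lists $(1,-1)$ and $(3,1)$ are the cases (E2) and (E1). We choose the flat surface as follows.
\begin{enumerate}[label=(\alph*),leftmargin=22pt]
\item For the empty list, and for the list $(4)$ with $g=k=2$, we take $\chi$ trivial. The surface is a flat torus, or it is given by an abelian differential with a double zero.
\item Suppose that $g=1$, that $k=6$, and that $\nu$ is non-empty and is not the defect of Lemma~\ref{lem:E3}. Suppose also that all marked points of order greater than $1$ have order $2$ and lie over $p_3$. Then we take $\chi$ with image $\{\pm1\}$, using Theorem~\ref{th:strata} for quadratic differentials.
\item In all other cases, we take $\chi$ with image $\UU_k$.
\end{enumerate}
In each case, $T$ is non-empty by Lemma~\ref{lem:nonempty}. We choose the dissection by Lemma~\ref{lem:handle}.

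Let $\zeta$ be a generator of the group generated by all $\zeta_i$ and by $\xi_h,\xi_h'$ for $h\geq2$. As $x$ runs over $T$, the coordinate $v_1$ runs over a translate of
$$\Lambda'=\{v\in\Lambda\mid(1-\xi_1')v\in(1-\zeta)\Lambda\}.$$
We have $\Lambda'=\Lambda$ if $\xi'_1$ is a power of $\zeta$. This holds if $g\geq2$, and in cases (a) and (b). Otherwise $g=1$ and $\nu$ is non-empty, so some $a_i$ is less than $1$, and $\zeta\neq1$. The pair $(k,{\rm order}(\zeta))$ is then $(4,2)$, $(6,3)$ or $(6,2)$. The lattice $\Lambda'$ contains $\eta\Lambda$, $\theta\Lambda$ or $2\Lambda$ respectively.

In particular, $v_1$ takes all complex values on $V$. By~\eqref{eq:handle}, the real plane of the coordinate $u_1$ is totally isotropic and meets the radical trivially. This proves the first point of Proposition~\ref{pr:local}.

By~\eqref{eq:handle} again, if some point of $T$ has $v_1\notin p\Lambda$, then we can solve $F=0$ for $u_1\in\Lambda_p$. Such a point exists if $\Lambda'\not\subset p\Lambda$. This leaves only the pair $(6,2)$ at the prime $2$. In that case, $(1-\xi_1')v_1\equiv\sum2t_i\pmod{2\Lambda}$, where the sum is over the points of order $2$. If one of them lies over $p_1$, then its class $2t_i$ can be any of the three non-zero elements of $\Lambda/2\Lambda$. We choose it so that the sum is non-zero, and we are done.

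If none of them lies over $p_1$, then $\nu$ is the defect of Lemma~\ref{lem:E3}, because we are not in case (b). Then $T=L$ and $12\mid d$. We take $v_1=2$, $b_1=\xi_1'-1$ and $b_2=0$. As $u_1$ varies in $\Lambda$, the form $q$ takes all even values, including $d/6$. \qed

\subsection{The area form in genus $0$}

From now on, $g=0$ and $n\geq4$. The flat surface is $\PP^1$ with the metric $|\prod(z-z_i)^{a_i-1}dz|$. The points of order $1$ play no role, and we disregard them. We number the others from $1$ to $n$, with the points of order $2$ last.

We use the coordinates $w_i=(1-\bar\zeta_i)b_i$. They satisfy $\sum w_i=0$, and $L$ is given by $w_i\in(1-\zeta_i)\Lambda$. Formula~\eqref{eq:q} becomes
\begin{equation}\label{eq:q0}
q=\frac12\sum_{i<l}[w_i,w_l]+\sum_ic_i|w_i|^2,\qquad c_i=\frac{\cot(\pi a_i)}{4\,{\rm area}(\CC/\Lambda)}.
\end{equation}
Thus $c_i=0,\pm\frac16,\pm\frac14,\pm\frac12$ for points of order $2,3,4,6$ respectively. We write $\langle x,x'\rangle=q(x+x')-q(x)-q(x')$. The corner of the polygon that corresponds to $x_i$ is
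$$A_i=w_1+\ldots+w_{i-1}+w_i/(1-\bar\zeta_i).$$
On $T$, it lies in $t_i+\Lambda$. As $1/(1-\bar\zeta_i)=\frac12-\frac{\ii}2\cot(\pi a_i)$, differentiating~\eqref{eq:q0} gives
\begin{equation}\label{eq:polar}
\langle x,x'\rangle=\sum_i[A_i(x),w_i'].
\end{equation}
So the radical is the complex line on which all $A_i$ are equal, and $q$ has rank $2n-4$.

Let $\ell_{il}(u)$ be the vector with $w_i=u$, $w_l=-u$ and all other coordinates zero. Then
\begin{equation}\label{eq:move}
q(\ell_{il}(u))=(c_i+c_l)|u|^2,\qquad\langle x,\ell_{il}(u)\rangle=[A_i(x)-A_l(x),u].
\end{equation}
If $i,l,h$ are distinct, then
\begin{equation}\label{eq:third}
(A_i-A_l)(\ell_{ih}(u))=\epsilon\,u/(1-\bar\zeta_i),\qquad\text{with }\epsilon\in\{1,\bar\zeta_i\}.
\end{equation}
If $n\geq5$, then $q$ has rank at least $6$, so it is isotropic at all primes. If $a_i+a_l\in\ZZ$, then $\ell_{il}(1)$ is an isotropic vector outside the radical. This proves the first point of Proposition~\ref{pr:local}.

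\begin{lemma}\label{lem:lifts}
The lifts can be chosen so that $T\neq\emptyset$ and the following holds. If there are at least two points of order $2$, then either two of their lifts differ modulo $\Lambda$, or all of them lie over a single point $p_j$ with $m_j=k$.
\end{lemma}

\begin{proof}
If $\chi$ maps onto $\UU_k$, then~\eqref{eq:closing} is automatic. It suffices to note that $p_1$ has several lifts modulo $\Lambda$ when $k=4$ or $6$. There are three other cases.

Suppose that $k=6$ and that $\chi$ has order $3$. Modulo $\theta$, the points over $p_3$ contribute $0$ to~\eqref{eq:closing}. Each point over $p_2$ contributes $\pm1$, with a sign of our choice. As (E8) does not hold, the number of these points is not $1$, so we can make the sum vanish.

Suppose that $k=6$ and that $\chi$ has order $2$, so that $n$ is even. Modulo $2$, the points over $p_3$ contribute $0$. Each point over $p_1$ contributes a non-zero element of $\FF_4$ of our choice. As (E9) does not hold, we can make the sum vanish. If all $n$ points lie over $p_1$, then we take the values $1,1,\omega,\ldots,\omega$.

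Suppose that $k=4$ and that $\chi$ has order $2$. Modulo $2$, a point over $p_3$ contributes $0$ and a point over $p_2$ contributes $\eta$. A point over $p_1$ contributes $1$ or $\ii$, at our choice. As $d$ is even, the number of points over $p_1$ is even. If it is positive, then we can make the sum vanish, and we take $1,1,\ii,\ldots,\ii$ if it equals $n$. If it is zero, then $4\mid d$ because (E5) does not hold. So the number of points over $p_2$ is even, and the sum vanishes.
\end{proof}

We fix such lifts. Most cases will be handled by the following criterion.

\begin{lemma}\label{lem:hensel}
Let $\ell\in L_p$ be such that $q(\ell)\in p\ZZ_p$. If $\langle x,\ell\rangle$ is a unit for some $x$ in $T_p$ or in $L_p$, then $F$ has a zero in $T_p$.
\end{lemma}

\begin{proof}
For $y\in T_p$, we have $\langle y,\ell\rangle=F(y+\ell)-F(y)-q(\ell)\in\ZZ_p$. If $x\in L_p$, then one of $\langle y,\ell\rangle$ and $\langle y+x,\ell\rangle$ is a unit. So we may assume that $x\in T_p$. We apply Hensel's lemma to the polynomial $s\mapsto F(x+s\ell)$.
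\end{proof}

If $p\nmid k$, then all $1-\zeta_i$ are invertible in $\Lambda_p$, and $q$ has values in $\ZZ_p$ on $L_p$. By~\eqref{eq:polar}, its polar form has rank $2n-4\geq4$ modulo $p$. So $q$ has a zero modulo $p$ outside the radical, and Lemma~\ref{lem:hensel} applies. It remains to treat the primes that divide $k$.

\subsection{The prime $3$}

Here $k=3$ or $6$. Let $n_3$ be the number of points of order $3$. For the other points, $1-\zeta_i$ is invertible in $\Lambda_3$. If $y\in\Lambda_3^n$ has sum zero, then $\theta y\in L_3$. We write $\tilde y_i\in\FF_3$ for the residue of $y_i$ modulo $\theta$. By~\eqref{eq:q0}, we have
\begin{equation}\label{eq:mod3}
q(\theta y)\equiv\sum_{x_i\text{ of order }3}3c_i\,\tilde y_i^{\,2}\pmod3,\qquad3c_i=\pm\tfrac12.
\end{equation}

Suppose that $n_3\geq3$, or that two of these signs differ. Then~\eqref{eq:mod3} has a zero supported on points of order $3$, whose non-zero entries are $(1,-1)$ or $(1,1,1)$. As $n\geq4$, there is a vector $(1,-1)$ with exactly one entry in this support. The two vectors have a non-zero pairing modulo $3$, so Lemma~\ref{lem:hensel} applies.

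Suppose that there are three points $i,l,h$ of order different from $3$. Then $q(\ell_{il}(\theta))\in3\ZZ_3$. By~\eqref{eq:third}, this vector pairs to a unit with some $\ell_{ih}(u)$, and Lemma~\ref{lem:hensel} applies again.

In the remaining case, $n=4$ and $n_3=2$, and the two signs are equal. Suppose that a point $i$ of order $3$ lies over $p_2$, and let $l$ be a point of even order. Then $3(A_i-A_l)\in\Lambda_3\setminus3\Lambda_3$ on $T_3$, so Lemma~\ref{lem:hensel} applies to some $\ell_{il}(3u)$. Otherwise $T_3=L_3$. By~\eqref{eq:mod3} and Hensel's lemma, $q$ represents all units of $\ZZ_3$. Multiplication by $\theta$ multiplies $q$ by $3$, so $q$ represents all of $\ZZ_3$.

\subsection{The prime $2$}

Here $k=2$, $4$ or $6$. If two points $i,l$ of order $2$ have different lifts modulo $\Lambda$, then $2(A_i-A_l)\notin2\Lambda$, and Lemma~\ref{lem:hensel} applies to some $\ell_{il}(2u)$. We assume that there is no such pair. Let $n'$ be the number of points of order greater than $2$. We have $n'\neq1$, because $\prod\zeta_i=1$.

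\subsubsection*{The case $n'\leq2$}
There are two points $i,l$ of order $2$. By Lemma~\ref{lem:lifts}, all points of order $2$ lie over a single point $p_j$ with $m_j=k$. At a point $x\in T_2$ where $A_i-A_l\notin2\Lambda_2$, the function
$$u\mapsto F(x+\ell_{il}(2u))=F(x)+2[A_i-A_l,u]$$
takes all values in $F(x)+2\ZZ_2$. So it is enough to find such a point $x$ with $F(x)$ even. Let $h$ be a third index, and let $x'\in T_2$. By~\eqref{eq:third}, the point $x=x'+\ell_{ih}(2u)$ satisfies $A_i-A_l\notin2\Lambda_2$ for three of the four classes of $u$ modulo $2$.

Suppose that $k=4$ and that some point of order $4$ lies over $p_j$. We take it for $h$. Then $A_i-A_h\in\Lambda_2$, so $F(x)\equiv F(x')+|u|^2\pmod2$. This is even for two classes of $u$, and at least one of them is suitable.

In all other cases, the parts of $\mu$ satisfy the conditions of one entry of the table. This entry is (E4) if $k=2$, and (E10) if $k=6$. If $k=4$, it is (E6) for $n'=0$ and (E7) for $n'=2$. By Proposition~\ref{pr:obstruction}, the degrees of the covers with defect $\nu$ then lie in a single class modulo $2k$. As $\mu(\nu,d)$ is not exceptional, $d$ lies in this class. By Lemma~\ref{lem:congruence}, $F$ is even on all of $T_2$, and we are done.

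\subsubsection*{The case $n'\geq3$}
We set $u_0=\eta$ if $k=4$, and $u_0=1$ if $k=6$. We say that two points of order greater than $2$ are {\em alike} if $\zeta_i=\zeta_l$ (for $k=4$), or if $\zeta_i^2=\zeta_l^2$ (for $k=6$). By~\eqref{eq:move}, $q(\ell_{il}(u_0))$ is odd if $i$ and $l$ are alike, and even otherwise. Let $h$ be a third point of order greater than $2$. By~\eqref{eq:third}, the vector $\ell_{il}(u_0)$ has an odd pairing with some $\ell_{ih}(u)\in L_2$. So Lemma~\ref{lem:hensel} applies unless all $n'$ points are alike, which we now assume. The relation $\prod\zeta_i^2=1$ shows that $n'$ is even if $k=4$, and divisible by $3$ if $k=6$.

Suppose that $n'\geq4$ and $n\geq5$. We set $\ell'=\ell_{45}(u_0)$ if $n'\geq5$, and $\ell'=\ell_{45}(2)$ if $n'=4$. Then $q(\ell')$ is odd, and $\ell'$ is orthogonal to all vectors supported on $\{1,2,3\}$. So Lemma~\ref{lem:hensel} applies to $\ell_{12}(u_0)+\ell'$.

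Suppose that $k=6$ and $n'=3$. If a point $i$ of order $2$ lies over $p_1$, then $2(A_i-A_1)\notin2\Lambda_2$, and Lemma~\ref{lem:hensel} applies to some $\ell_{i1}(2u)$. Otherwise $T_2=L_2$. The values $q(\ell_{12}(1))$ and $q(\ell_{14}(2))$ have valuations $0$ and $1$. Every element of $\ZZ_2$ with even valuation is a norm from $\Lambda_2$, so $q$ represents all of $\ZZ_2$.

Finally, suppose that $k=4$ and $n'=n=4$. If two points $i,l$ lie over different branch points, then $A_i-A_l\in\eta/2+\Lambda_2$. For $u=u'+\ii u''$, we have
$$F(x+\ell_{il}(\eta u))=F(x)+\alpha u'+\beta u''\pm(u'^2+u''^2),$$
where $\alpha+\beta$ is odd. The variable with an odd linear coefficient contributes any even $2$-adic integer, and the other one contributes both parities. So $F$ has a zero. If the four points lie over the same branch point, then we may assume by symmetry that it is $p_3$, and $T_2=L_2$. On the span of $\ell_{12}(\eta)$ and $\ell_{13}(\eta)$, the three coefficients of $q$ are odd. So $q$ represents all units of $\ZZ_2$. Multiplication by $\eta$ doubles $q$, so $q$ represents all of $\ZZ_2$.

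This completes the proof of Proposition~\ref{pr:local}. \qed

\section{Surgeries}

In this section, we prove Proposition~\ref{pr:surgery}. We use variants of the slit constructions for translation surfaces (see~\cite{EMZ}). The signature is fixed. The {\em type} of a part is the pair formed by its branch point and its angle. At most $8$ types have an angle less than $1$. In auxiliary covers, we also allow marked points of angle $1$.

\subsection{Gluing along slits}

A {\em slit} in a cover is a simple polygonal arc or loop, whose endpoints lie over the points $p_j$ and whose interior avoids the marked points. Consider two disjoint slits in a disjoint union of covers, whose developments differ by an element of $\Gamma$. We cut along both, and we glue the left side of each one to the right side of the other. The result is again a cover of $\CC/\Gamma$, with the same total degree. Its ramification changes only at the endpoints. We use two cases.
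\begin{itemize}[leftmargin=18pt]
\item Both slits are arcs. Then corresponding endpoints are identified, and their angles are added.
\item One slit is an arc, and the other is a loop in another component. Then the three endpoints become a single point, whose angle is the sum of the three angles.
\end{itemize}
In both cases, the components that carry the slits give a single connected surface. Each of the two seams is a slit with the same development as before. In the second case, it is a loop.

\begin{lemma}\label{lem:sphere}
Consider a list of parts with $\sum(a_i-1)=-2$. We assume that, for each $j$ and each $\zeta\neq1$, the number of parts over $p_j$ with $\zeta_i=\zeta$ is divisible by $6$. Then, for every $R$, these parts are the marked points of an $R$-spacious cover of genus $0$ with the following properties:
\begin{itemize}[leftmargin=18pt]
\item the points $x_{2i-1}$ and $x_{2i}$ are joined by a geodesic segment; these segments are disjoint, and each is at distance greater than $2R$ from the other marked points;
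\item the class of the degree modulo $24$ does not depend on $R$.
\end{itemize}
\end{lemma}

\begin{proof}
We take the metric $|\prod(z-z_i)^{a_i-1}dz|$ with real points $z_1<z_2<\ldots$. The intervals between consecutive points are geodesic segments, and they persist under small deformations. We use a single lift for each branch point. Then~\eqref{eq:closing} holds, because $6t_i\in\Lambda$ whenever $\zeta_i\neq1$. So $T$ is non-empty, and $kq$ is constant modulo $24$ on a translate of some sublattice of finite index in $L$. We apply Lemma~\ref{lem:cover} to a large point of this translate, chosen in a narrow cone around the initial polygon.
\end{proof}

\subsection{Increasing an angle}

We fix a branch point $p_j$. A {\em patch} is a cover with a distinguished marked point $x$ over $p_j$, of integral angle $s-1$, of one of the following kinds:
\begin{itemize}[leftmargin=18pt]
\item a sphere whose other marked points are $12$ points of the same type, with angle $a'<1$; here $s=12(1-a')$, so that $2\leq s\leq10$;
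\item a torus with no other marked point; here $s=2$.
\end{itemize}
Such spheres exist by Lemma~\ref{lem:sphere}. We fix one {\em small} patch of each kind, for each $j$.

Each small patch contains a loop at $x$ whose development is an embedded arc, contained in a half-plane with the initial point on its boundary. On the torus, we take a simple closed geodesic. On the sphere, we take the boundary of a thin neighborhood, pinched at $x$, of the segment from $x$ to a point of angle $a'$.

Let $R_0$ be larger than the lengths of all these loops. For each small patch, we also fix a {\em large} patch of the same kind, which is $R_0$-spacious and has the same degree modulo $24$.

\begin{lemma}\label{lem:raise}
Consider an $R_0$-spacious cover. At each marked point of angle greater than $1$, we can attach any finite sequence of patches over the same branch point, the first one small and the others large. Each patch increases the angle by $s$ and adds its own degree and its other marked points to the cover.
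\end{lemma}

\begin{proof}
The cone of radius $R_0$ at the marked point contains an arc with the same development as the loop of the first patch, up to $\Gamma$. This arc ends at an unmarked point over $p_j$. We glue it to the loop. The angle increases by $(s-1)+1$, and the marked point now carries a loop with the same development. Each large patch contains a corresponding arc starting at $x$, and we glue this arc to the current loop. The constructions at different marked points take place in disjoint cones.
\end{proof}

\subsection{Adding parts in a flat disk}

\begin{lemma}\label{lem:block}
Let $\tau$ be a type of angle $a>1$, and let $\tau'$ be a type of angle $a'<1$. Each of the following changes can be made by a fixed surgery in a sufficiently large flat disk of a cover:
\begin{enumerate}[label=(\roman*),leftmargin=24pt]
\item adding positive numbers of parts of types $\tau$ and $\tau'$, without changing the genus;
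\item adding a positive number of parts of type $\tau$ only.
\end{enumerate}
The numbers of added parts and the increase of the degree are multiples of $24$. The new marked points have disjoint conical neighborhoods of radius $R_0$ inside the modified region.
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be positive multiples of $6$ such that $M(a-1)=M'(1-a')$. We apply Lemma~\ref{lem:sphere} to the following list: two parts of angle $a-1$ over the branch point of $\tau$, then $M-2$ parts of type $\tau$, then $M'$ parts of type $\tau'$. Each of the segments joins two points of the same type. A large enough flat disk contains any prescribed number of copies of these segments, up to $\Gamma$, far from each other and from the boundary. We glue the first segment to one of its copies. Its endpoints acquire the angle $a$, which proves (i).

For (ii), suppose first that $a\notin\ZZ$. We perform (i) with the type $\tau'$ of angle $a-\lfloor a\rfloor$ over the same branch point as $\tau$. Then we glue each segment between two points of type $\tau'$ to $\lfloor a\rfloor$ of its copies, one after the other. These points acquire the type $\tau$. If $a\in\ZZ$, then we glue together $a$ copies of a long segment joining two lifts of the branch point of $\tau$.

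To obtain multiples of $24$, we repeat each surgery $24$ times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:surgery}]
We simplify the defect in two stages.

In the first stage, we repeat the following step as long as some part has an angle greater than $3000$. If there are at least $24\cdot12+5=293$ parts of some type with angle $a'<1$, then we remove $288$ of them, and we lower the large angle by $288(1-a')$. This undoes the effect of $24$ spherical patches, and preserves the genus. Otherwise, at most $8\cdot292$ angles are less than $1$, so $g>300$ by~\eqref{eq:GB}. Then we lower the large angle by $48$, which undoes the effect of $24$ toric patches. At the end of this stage, only types from a fixed finite set occur.

For these types, we fix the surgeries of Lemma~\ref{lem:block}, and a radius $R\geq R_0$ that suffices for all of them. In the second stage, we remove the parts added by one such surgery, for as long as this is possible under two constraints. First, at least $5$ parts of each type involved must remain. Second, after undoing a surgery of kind (ii), the genus must be at least $3$.

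The defects that admit no step of either stage form a finite set $\cN$. Indeed, if a type of angle less than $1$ has a large multiplicity, then so does some type of angle greater than $1$, by~\eqref{eq:GB}. In that case a surgery of kind (i) can be undone. So the number of angles less than $1$ is bounded. If another type has a large multiplicity, then the genus is large, and a surgery of kind (ii) can be undone.

Let $\nu\notin\cN$, and let $\nu'\in\cN$ be the result of this procedure. Each step decreases $|\nu|$, so there are at most $|\nu|$ steps. Starting from an $R$-spacious cover with defect $\nu'$, we first perform the surgeries of the second stage in disjoint free disks. The result is $R_0$-spacious, so we can reverse the first stage by Lemma~\ref{lem:raise}. The degree increases by an integer $\delta\leq C_1|\nu|$, which does not depend on the initial cover. This proves the second point.

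Each step changes the degree and all the integers $|\nu_j|$ by multiples of $24$. Hence $\mu(\nu',d-\delta)$ is a datum. If some step has changed the genus, then $\nu'$ has genus at least $3$. So it is neither rigid nor thin, and it is never exceptional. Otherwise, $\nu'$ has the same genus as $\nu$, and it has at least five non-integral angles. So it is neither rigid nor thin, and it does not fall under (E1)--(E3). For each $j$ and each class modulo $24$, the numbers of parts of $\nu_j$ and of $\nu'_j$ in this class are either equal or both at least $5$. Moreover, $d-\delta\equiv d\pmod{24}$. Therefore each of (E4)--(E10) holds for $\mu(\nu',d-\delta)$ if and only if it holds for $\mu(\nu,d)$. This proves the first point.
\end{proof}

\end{document}
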